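\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}

\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Falg}{F_{\mathrm{alg}}}
\newcommand{\Hhat}{\widehat{H}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Qbar}{\overline{Q}}
\newcommand{\fm}{\mathcal{Y}}
\newcommand{\fmspec}{\overline{\mathcal{Y}}}
\newcommand{\fml}{\mathcal{Y}_{\mathrm{Liou}}}
\newcommand{\bss}{\boldsymbol{s}}
\newcommand{\bvv}{\boldsymbol{v}}
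\newcommand{\bsq}{\overline{\boldsymbol{s}}}
\newcommand{\bvq}{\overline{\boldsymbol{v}}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[A Short Solution of the Direct Problem]{A Short Solution of the Direct Problem in Differential Galois Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a computable algebraically closed field of characteristic zero. Robertz and Sei\ss\ showed how to compute, under several assumptions, a Picard-Vessiot ring and the differential Galois group $H$ over $C(z)$ of a specialized normal form equation for a classical group. In the first part of this paper we give a short proof that needs none of the assumptions. It applies to every linear system and so also reproves Hrushovski's theorem. The main step applies Jordan's theorem to the action of $H$ on $\Lie(\Hhat)/\Lie(H)$, where $\Hhat$ is the group defined by the equations of $H$ of bounded degree. This leads to $\dim H$, which tells us when all algebraic relations among the solutions have been found. In the second part we recover the additional structure that Robertz and Sei\ss\ obtain for the normal forms.
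\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The Direct Problem}
Let $C$ be a computable algebraically closed field of characteristic zero and let $F=C(z)$ with derivation $\partial=\frac{d}{dz}$. A linear differential system
\[
\boldsymbol{y}' \,=\, A\,\boldsymbol{y}, \qquad A\in\gl_n(F),
\]
turns $F[\GL_n]=F[X,\det(X)^{-1}]$ into a differential ring by the rule $X'=AX$. If $Q$ is a maximal differential ideal, then $F[\GL_n]/Q$ is a Picard-Vessiot ring, and the differential Galois group is
\[
\Stab(Q) \,=\, \{c\in\GL_n(C) \mid f(Xc)\in Q \text{ for all } f\in Q\}.
\]
The direct problem asks for an algorithm that produces these objects from $A$.

\subsection*{Earlier Work on the Direct Problem}
J.~Kovacic treated equations of order two in \cite{Kov86}. E.~Compoint and M.~F.~Singer treated completely reducible systems in \cite{CS99}. Algorithms for the Lie algebra of the Galois group were developed in \cite{BCDW16,DW22}.

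The general case was settled by E.~Hrushovski in \cite{Hru02}, and R.~Feng gave a detailed and simplified account in \cite{Fen15}. This algorithm has three stages. It first computes a \emph{proto-Galois group}, an overgroup of bounded degree which differs from the Galois group only by a torus and a finite part. It then computes the identity component, and finally the remaining components. The hardest part of the proof is the degree bound. The most direct proof of such a bound that we know is due to E.~Amzallag, A.~Minchenko and G.~Pogudin \cite{AMP22}. They construct a suitable overgroup in several steps and estimate its degree as a variety.

D.~Robertz and M.~Sei\ss\ \cite{RS25} take another route for the normal form matrices $A_G(\bsq)$, $\bsq\in F^l$, of a group $G$ of type $A_l$, $B_l$, $C_l$ or $\mathrm{G}_2$. Their main result is an algorithm that computes $Q$ and $\Stab(Q)$ for these matrices. It specializes a generic Picard-Vessiot extension in three steps, using differential Thomas decompositions and the algorithms of \cite{CS99} and \cite{DW22}. The tuple $\bsq$ has to satisfy their Assumptions~1 and~2, and their last reduction step requires a block triangular shape, which is available for $\mathrm{SL}_{l+1}$ and $\mathrm{Sp}_{2l}$.

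\subsection*{The Results of the Paper}
We give a short proof of the following theorem. The main result of \cite{RS25} is the case $A=A_G(\bsq)$, under the restrictions just mentioned.

\begin{theorem}\label{thm:main}
Given $A\in\gl_n(F)$, one can compute generators of a maximal differential ideal $Q$ of $F[\GL_n]$ and generators of the defining ideal in $C[\GL_n]$ of the differential Galois group $H=\Stab(Q)$.
\end{theorem}

The construction in \cite{RS25} also yields a minimal standard parabolic subgroup containing the Galois group, information on its Levi decomposition, and a reduced form of the system. Moreover, its fundamental matrix is a specialization of the generic one. We recover these facts for all $\bsq$ in Propositions~\ref{prop:parabolic} and~\ref{prop:specialization}.

\subsection*{The Idea of the Proof and Its Sources}
For each $d$ one can compute the relations of degree at most $d$ among the entries of a fundamental matrix. The difficulty is to know when to stop. The equations $y'=y/(Nz)$ show that no $d$ depending only on $n$ will do. However, if $\dim H$ is known, then we may stop as soon as the relations generate a prime ideal of that dimension. To find $\dim H$ we use the group $\Hhat\geq H$ defined by the relations of one fixed degree. We show that $\Hhat^\circ/H^\circ$ is a torus, which leaves a question about first order scalar equations.

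In this generality the statement of Theorem~\ref{thm:main} is due to Hrushovski, and so is the plan of approximating $H$ up to a torus. We simplify two things.
\begin{enumerate}
\item We construct no overgroup and estimate the degree of no variety. The finite group $H/H^\circ$ acts on $\Lie(\Hhat)/\Lie(H)$. This representation has dimension at most $n^2$ and is quadratic in $X$ and $X^{-1}$, whatever $H$ is. One application of Jordan's theorem to it, together with a truncated logarithm, proves the degree bound (Theorem~\ref{thm:torus}). This replaces \cite[Appendix~B]{Fen15} and the main theorem of \cite{AMP22}. We have not found this argument in the literature.
\item We extract from $\Hhat$ only the number $\dim H$. So we need no generators of a character group, no hyperexponential solutions over algebraic extensions, no equations for $H^\circ$, and no separate stage for the finite part.
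\end{enumerate}
Several ingredients are borrowed. Jordan's theorem, Levi decompositions and the exponential map are also used in \cite{AMP22}. The idea of detecting $\Lie(H)$ as an invariant subspace of $\gl_n$ is used in \cite{BCDW16}. Lemma~\ref{lem:torsor} is essentially \cite[Lemma~2.1 and Proposition~2.3]{Fen15}, and the groups $H_d$ below are studied in \cite[Section~4]{PW19}. Proposition~\ref{prop:dimension} is a lighter form of Hrushovski's toric step. The finite part is also bypassed in \cite{FW22}, for a different purpose. None of these results is assumed here.

\subsection*{The Organization of the Paper and Its Limits}
Part~\ref{part:one} contains the whole proof of Theorem~\ref{thm:main}, starting with a list of the results we quote. Part~\ref{part:two} returns to the classical groups. The Galois theory of the generic extension, developed as a tool in \cite{RS25}, is neither used nor reproved. Our aim is a simple proof and not a fast algorithm, and our degree bound is larger than the one in \cite{AMP22}.

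\part{Computing the Galois Group of an Arbitrary System}\label{part:one}

\section{The Setting and the Classical Tools}\label{sec:tools}

Choose $z_0\in C$ which is not a pole of $A$ and put $t=z-z_0$. Let $Y\in\GL_n(C[[t]])$ be the solution of $Y'=AY$ with constant term the identity matrix. Its coefficients can be computed recursively. Let $\Omega$ be the field of Puiseux series in $t$ over $C$. It is algebraically closed with constants $C$, and we regard the algebraic closure $\Fbar$ of $F$ as a subfield of $\Omega$. We put
\[
E \,=\, F(Y), \qquad Q \,=\, \{f\in F[\GL_n] \mid f(Y)=0\}, \qquad H \,=\, \Stab(Q).
\]
We use the following basic facts (cf.\ \cite[Chapter~1]{vdPS03}). The field $E$ is a Picard-Vessiot extension of $F$, and $Q$ is a maximal differential ideal and is prime. The group $H$ acts on $E$ by $\sigma_h(Y)=Yh$, and $E^H=F$. The dimension of a differential Galois group is the transcendence degree of its extension, so $Q$ has dimension $\dim H$. The Galois group of $\Fbar(Y)$ over $\Fbar$ is $H^\circ$.

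We call three classical subroutines.
\begin{enumerate}
\item[(S1)] Effective commutative algebra over $C$ and $F$: elimination, radicals, dimension, primality tests, and finding a zero of a proper ideal over the algebraic closure (cf.\ \cite{BW93}).
\item[(S2)] Cyclic vectors, factorization in $F[\partial]$, and the solutions over $F$ of a linear differential system over $F$ (cf.\ \cite[Chapters~2 and~4]{vdPS03}). This includes finding the integer roots of an indicial polynomial.
\item[(S3)] Given $a_1,\dots,a_k\in\Fbar$, one can compute the transcendence degree $\tau(a_1,\dots,a_k)$ of the Picard-Vessiot extension of $\Fbar$ for the scalar equations $y_i'=a_iy_i$ (cf.\ \cite[Section~2]{CS99} and the summary in \cite[Section~3.1]{Fen15}).
\end{enumerate}
As usual, calling $C$ computable is meant to include that these are available. The basic example is $C=\overline{\mathbb{Q}}$. The algorithm of \cite{RS25} needs all three as well, directly or through \cite{CS99}, and so does Hrushovski's. From \cite{CS99} we use only the diagonal case (S3), and not the algorithm for completely reducible systems.

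Apart from the elements of the theory of linear algebraic groups we need two theorems. We write $R_u(K)$ for the unipotent radical of $K$.

\begin{theorem}[Levi decomposition, \cite{Mos56}]\label{thm:levi}
Every linear algebraic group $K$ over $C$ is a semidirect product $L\ltimes R_u(K)$, where all rational representations of $L$ are completely reducible. Every reductive subgroup of $K$ is conjugate under $R_u(K)$ to a subgroup of $L$.
\end{theorem}

\begin{theorem}[Jordan, cf.\ {\cite[Theorem~36.14]{CR62}}]\label{thm:jordan}
A finite subgroup of $\GL_m(C)$ has an abelian subgroup of index at most $(\sqrt{8m}+1)^{2m^2}$.
\end{theorem}

The reference is over $\mathbb{C}$, which suffices because the field generated by the matrix entries embeds into $\mathbb{C}$. A short proof with a better bound is given in \cite{Mul26}. For $m\leq n^2$ the index is at most
\[
\kappa \,:=\, (4n)^{2n^4}, \qquad\text{and we put}\qquad d_0 \,:=\, 2\kappa .
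\]

\section{The Relations of Bounded Degree}\label{sec:relations}

\begin{definition}\label{def:Pd}
Let $\Pol_d\subset C[\GL_n]$ be the $C$-span of all products of at most $d$ entries of $X$ and $X^{-1}$. We put
\[
Q_d \,=\, Q\cap F\Pol_d \qquad\text{and}\qquad H_d \,=\, \Stab(Q_d).
\]
\end{definition}

For a field $K\supseteq C$ the finite-dimensional space $K\Pol_d$ is stable under the substitutions $X\mapsto aXb$ with $a,b\in\GL_n(K)$. Hence $H_d$ is a closed subgroup of $\GL_n(C)$ containing $H$. Since $X'=AX$ and $(X^{-1})'=-X^{-1}A$, the space $F\Pol_d$ is a differential module. The union of the $Q_d$ is $Q$.

The next statement is known (cf.\ \cite[Appendix~A]{Fen15}, and \cite{CS98,BRS24} for related algorithms). We give a proof which needs no bound on the degrees in $z$.

\begin{proposition}\label{prop:relations}
For every $d$ one can compute a basis of $Q_d$ and the defining ideal of $H_d$.
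\end{proposition}

\begin{proof}
The space $Q_d$ is the kernel of $F\Pol_d\to C((t))$, $f\mapsto f(Y)$. More generally, let $M$ be a differential module over $F$ and let $\varepsilon\colon M\to C((t))$ be an $F[\partial]$-linear map whose values can be computed to any order. We compute $\ker\varepsilon$ by induction on $\dim M$.

By (S2) we find $L_1,\dots,L_r\in F[\partial]$ such that the $F[\partial]/F[\partial]L_i$ are the composition factors of $M$. We also find $C$-bases of the spaces $S_i=\{m\in M\mid L_im=0\}$. For $m\in S_i$ the series $\varepsilon(m)$ is annihilated by $L_i$. It is therefore zero if and only if its coefficient of $t^j$ is zero for each integer root $j$ of the indicial polynomial of $L_i$ at $t=0$. So we can compute $S_i\cap\ker\varepsilon$ by linear algebra.

If $\ker\varepsilon\neq0$, then it contains a simple submodule. This submodule is isomorphic to some $F[\partial]/F[\partial]L_i$, and so $S_i\cap\ker\varepsilon\neq0$. Thus we either learn that $\ker\varepsilon=0$, or we find $0\neq m\in\ker\varepsilon$ and continue with $M/F[\partial]m$.

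Finally, the conditions $f(Xc)\in Q_d$, for $f$ in a basis of $Q_d$, are polynomial equations over $F$ in the entries of $c$ and $c^{-1}$. Clearing denominators and comparing powers of $z$ gives equations for $H_d$ over $C$, and we take the radical of the ideal they generate.
\end{proof}

\begin{lemma}\label{lem:torsor}
Let $N_d$ be the space of elements of $\Pol_d$ that vanish on $H$.
\begin{enumerate}
\item\label{torsor:a} The zero set of $N_d$ in $\GL_n(C)$ is $H_d$.
\item\label{torsor:b} The zero set of $Q_d$ in $\GL_n(\Omega)$ is $Y\,H_d(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the zero set of $N_d$ and let
\[
W \,=\, \{f\in E\Pol_d \mid f(Yh)=0 \text{ for all } h\in H\}.
\]
Expanding coefficients in a $C$-basis of $E$ shows that $f\mapsto f(YX)$ maps $W$ onto $EN_d$. So the zero set of $W$ is $Y Z(\Omega)$.

For $g\in H$ let $f^g$ be obtained by applying $\sigma_g$ to the coefficients of $f$. Then $f^g(Yh)=\sigma_g(f(Yg^{-1}h))$, so $W$ is stable under $H$. The reduced echelon basis of $W$ with respect to a basis of $\Pol_d$ is unique. It is therefore fixed by $H$ and lies in $W\cap F\Pol_d$. This intersection is $Q_d$, because $f(Yh)=\sigma_h(f(Y))$ for $f\in F\Pol_d$. Hence the zero set of $Q_d$ is $YZ(\Omega)$ as well.

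A matrix $c\in\GL_n(C)$ stabilizes $Q_d$ if and only if $f(Yc)=0$ for all $f\in Q_d$, that is, if and only if $c\in Z$. So $Z=H_d$, and both claims follow.
\end{proof}

\section{The Torus Theorem}\label{sec:torus}

This section is about algebraic groups only. By Lemma~\ref{lem:torsor}~\ref{torsor:a} its result applies to the Galois group $H$ and to $\Hhat=H_{d_0}$.

\begin{theorem}\label{thm:torus}
Let $H\leq\Hhat$ be closed subgroups of $\GL_n(C)$ such that
\begin{equation}\label{eq:star}
\text{every element of $\Pol_{d_0}$ that vanishes on $H$ vanishes on $\Hhat$.} \tag{$*$}
\end{equation}
Then:
\begin{enumerate}
\item\label{torus:a} $H^\circ$ is normal in $\Hhat$.
\item\label{torus:b} $R_u(\Hhat)\leq H^\circ$.
\item\label{torus:c} $\Hhat^\circ/H^\circ$ is a torus.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{torus:a} Let $x\in\Lie(H)$ and let $\lambda$ be a linear form on $\gl_n(C)$ vanishing on $\Lie(H)$. Then $\lambda(XxX^{-1})\in\Pol_2$ vanishes on $H$, hence on $\Hhat$. So $\Hhat$ normalizes $\Lie(H)$ and therefore $H^\circ$.

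\ref{torus:b} Write $H=L\ltimes R$ with $R=R_u(H)$. Choose a composition series of the $H$-module $C^n$ and split it as a series of $L$-modules. A change of basis does not affect $\Pol_{d_0}$. So we may assume that $H$ is block triangular with irreducible diagonal blocks and that $L$ is block diagonal. Block triangularity is a linear condition, so by \eqref{eq:star} it holds for $\Hhat$ too, and the blocks are irreducible for this larger group. Let $\pi(x)$ denote the block diagonal part of a matrix $x$. A normal unipotent subgroup acts trivially on an irreducible module, so $\pi$ maps both $R$ and $R_u(\Hhat)$ to the identity.

The entries of the matrix
\[
\Lambda(X) \,=\, \sum_{j=1}^{n-1}\frac{(-1)^{j-1}}{j}\,\bigl(\pi(X^{-1})X-1\bigr)^j
\]
lie in $\Pol_{2n}\subseteq\Pol_{d_0}$. For $h=\ell r$ with $\ell\in L$ and $r\in R$ we have $\pi(h^{-1})h=r$, so $\Lambda(h)=\log r\in\Lie(R)$. Membership in $\Lie(R)$ is a linear condition, so \eqref{eq:star} gives $\Lambda(g)\in\Lie(R)$ for all $g\in\Hhat$. For $g\in R_u(\Hhat)$ this reads $\log g\in\Lie(R)$. Hence $g\in R\leq H^\circ$.

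\ref{torus:c} Let $\rho$ be the adjoint action of $\Hhat$ on
\[
\mathfrak{q} \,=\, \Lie(\Hhat)/\Lie(H) \,=\, \Lie(\Hhat/H^\circ).
\]
We have $\dim\mathfrak{q}\leq n^2$, and the matrix coefficients of $\rho$ are restrictions of elements of $\Pol_2$. Since $\rho$ factors through $\Hhat/H^\circ$, the group $\rho(H)$ is finite. By Theorem~\ref{thm:jordan} it has an abelian subgroup of index $s\leq\kappa$. The linear span of this subgroup is a commutative subalgebra $D$ of $\End(\mathfrak{q})$. With coset representatives $\gamma_1,\dots,\gamma_s$ we get
\[
\rho(H) \,\subseteq\, \gamma_1D\cup\dots\cup\gamma_sD .
\]
This union of $s$ linear subspaces is the common zero set of the products $\lambda_1\cdots\lambda_s$, where $\lambda_i$ runs through the linear forms vanishing on $\gamma_iD$. Composed with $\rho$, each such product is the restriction of an element of $\Pol_{2s}\subseteq\Pol_{d_0}$. By \eqref{eq:star} the union therefore contains $\rho(\Hhat)$.

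The irreducible set $\rho(\Hhat^\circ)$ lies in a single $\gamma_iD$. It contains the identity, so $\gamma_i^{-1}\in D$ and $\gamma_iD=D$. Thus $\rho(\Hhat^\circ)$ is commutative. But $\rho(\Hhat^\circ)$ is the adjoint group of $\Hhat^\circ/H^\circ$, which is connected and by \ref{torus:b} reductive. So $\rho(\Hhat^\circ)$ is also semisimple, hence trivial, and $\Hhat^\circ/H^\circ$ is a torus.
\end{proof}

\section{Computing the Dimension of the Galois Group}\label{sec:dimension}

From now on $H$ is again the Galois group, $\Hhat=H_{d_0}$ and $K=\Hhat^\circ$. Choose a composition series
\begin{equation}\label{eq:flag}
0 \,=\, V_0\subset V_1\subset\dots\subset V_k \,=\, C^n
\end{equation}
of the $K$-module $C^n$. For a matrix $x$ over an extension of $C$ which preserves this flag, let $\chi_i(x)$ and $\tr_i(x)$ be its determinant and its trace on the $i$-th factor. We obtain a homomorphism
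\[
\chi \,=\, (\chi_1,\dots,\chi_k)\colon K\to(C^\times)^k .
\]
Since $Q_{d_0}$ generates a proper ideal, it has a zero $B\in\GL_n(\Fbar)$.

\begin{proposition}\label{prop:dimension}
The matrix $\widetilde{A}=B^{-1}AB-B^{-1}B'\in\gl_n(\Fbar)$ preserves the flag \eqref{eq:flag}, and
\begin{equation}\label{eq:dim}
\dim H \,=\, \dim\ker\chi \,+\, \tau\bigl(\tr_1(\widetilde{A}),\dots,\tr_k(\widetilde{A})\bigr).
\end{equation}
In particular, one can compute $\dim H$.
\end{proposition}

\begin{proof}
We have $\dim H=\dim(H^\circ\cap\ker\chi)+\dim\chi(H^\circ)$, and we identify the two summands.

The group $N=[K,K]\,R_u(K)$ lies in $\ker\chi$. By Theorem~\ref{thm:torus} it also lies in $H^\circ$. We have $K=NS$, where the torus $S$ is the connected center of a Levi group of $K$. The factors $V_i/V_{i-1}$ are irreducible for this Levi group, so $S$ acts on each of them by scalars. Hence the eigenvalues of an element of $S\cap\ker\chi$ are roots of unity of order at most $n$, and $S\cap\ker\chi$ is finite. So $N$ has finite index in $\ker\chi=N(S\cap\ker\chi)$, and $\dim(H^\circ\cap\ker\chi)=\dim\ker\chi$.

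By Lemma~\ref{lem:torsor}~\ref{torsor:b} we have $B^{-1}Y\in\Hhat(\Omega)$. Every component of $\Hhat$ has a $C$-point, so there is $c\in\Hhat(C)$ with $U:=B^{-1}Yc\in K(\Omega)$. Then $U$ preserves the flag, and so does $U'U^{-1}=\widetilde{A}$. Liouville's formula for the diagonal blocks shows that $\eta_i=\chi_i(U)$ satisfies
\[
\eta_i' \,=\, \tr_i(\widetilde{A})\,\eta_i .
\]
Thus $\Fbar(\eta_1,\dots,\eta_k)\subseteq\Fbar(Y)$ is a Picard-Vessiot extension of $\Fbar$ for these scalar equations, and restriction maps $H^\circ$ onto its Galois group. For $h\in H^\circ$ we have $\sigma_h(U)=Uc^{-1}hc$ and so $\sigma_h(\eta_i)=\eta_i\,\chi_i(c^{-1}hc)$. As $c$ normalizes $H^\circ$, this Galois group is $\chi(H^\circ)$. Its dimension is the transcendence degree, which proves \eqref{eq:dim}.

It remains to compute the right hand side. Proposition~\ref{prop:relations} and (S1) give $B$ and $\Lie(K)$. The group $K$ and its Lie algebra have the same invariant subspaces. For each echelon shape, invariance of a subspace under $\Lie(K)$ is a system of polynomial equations. So we can find an invariant subspace of least positive dimension, and recursively the flag \eqref{eq:flag}. The number $\dim\ker\chi$ is the dimension of the common kernel of the $\tr_i$ on $\Lie(K)$. The last term is given by (S3).
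\end{proof}

\section{Computing the Picard-Vessiot Ring and Its Group}\label{sec:algorithm}

Once $\dim H$ is known, we only have to raise the degree until the relations have that dimension and generate a prime ideal. This is Algorithm~\ref{alg:galois}, and the proposition below completes the proof of Theorem~\ref{thm:main}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwInput{A matrix $A\in\gl_n(F)$.}
\KwOutput{Generators of the maximal differential ideal $Q$ and of the defining ideal of $H=\Stab(Q)$.}
Compute $\delta=\dim H$ by Proposition~\ref{prop:dimension}.\;
\For{$d=1,2,3,\dots$}{
Compute $Q_d$ and $H_d$ by Proposition~\ref{prop:relations}.\;
\If{the ideal $(Q_d)$ of $F[\GL_n]$ is prime of dimension $\delta$}{
\Return{a basis of $Q_d$ and generators of the defining ideal of $H_d$}
}
}
\caption{RelationsAndGaloisGroup\label{alg:galois}}
\end{algorithm}

\begin{proposition}\label{prop:algorithm}
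Algorithm~\ref{alg:galois} stops on every input, and its output is as specified.
\end{proposition}

\begin{proof}
The ideal $Q$ is prime of dimension $\delta$. It is finitely generated, so $(Q_d)=Q$ for large $d$, and the loop stops. When it stops, $(Q_d)\subseteq Q$ are prime ideals of the same dimension and so are equal. Then $H_d$ stabilizes $Q$, which gives $H_d=H$.
\end{proof}

\part{The Specialized Normal Forms of the Classical Groups}\label{part:two}

\section{The Parabolic Bound and the Reduced Form}\label{sec:parabolic}

Let $G\leq\GL_n(C)$ be a classical group of rank $l$, of type $A_l$, $B_l$, $C_l$, $D_l$ or $\mathrm{G}_2$. Fix a maximal torus $T$ and simple roots $\alpha_1,\dots,\alpha_l$, and let $B^-=TU^-$ be the Borel subgroup of the negative roots. For $J\subseteq\{1,\dots,l\}$ let $P_J=L_J\ltimes R_u(P_J)$ be the standard parabolic subgroup containing $B^-$, with its standard Levi group $L_J$. We write $g.A=gAg^{-1}+g'g^{-1}$, and $\Falg$ for the algebraic closure of $F$ in $E$.

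For $c\in\GL_n(C)$ the fundamental matrix $\fmspec=Yc$ has the ideal of relations $\Qbar=\{f(Xc^{-1})\mid f\in Q\}$ and the Galois group $\Hbar=c^{-1}Hc$. Both are known by Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:parabolic}
Let $A\in\Lie(G)(F)$. One can compute $c\in G(C)$ and $J$ with the following properties.
\begin{enumerate}
\item\label{par:a} $\fmspec\in G(E)$, and $P_J$ is minimal among the parabolic subgroups of $G$ containing $\Hbar$.
\item\label{par:b} $R_u(\Hbar)=\Hbar\cap R_u(P_J)$, and $\Hbar\cap L_J$ is a Levi group of $\Hbar$ which lies in no proper parabolic subgroup of $L_J$.
\item\label{par:c} One can compute $\Falg$ and $g\in G(\Falg)$ with $g.A\in\Lie(\Hbar)(\Falg)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{par:a} Since $A\in\Lie(G)(F)$, the defining ideal $I_G$ generates a differential ideal of $C[[t]][\GL_n]$. As $Y$ is the identity at $t=0$, for $f\in I_G$ all derivatives of $f(Y)$ vanish at $t=0$. Hence $Y\in G(E)$ and $H\leq G$. For each $J$, quantifier elimination over $C$ decides whether $c^{-1}Hc\leq P_J$ for some $c\in G(C)$, and finds such a $c$. Take $J$ minimal with this property. A parabolic subgroup properly contained in $P_J$ is conjugate to some $P_{J'}$ with $J'\subsetneq J$, so it cannot contain $\Hbar$.

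\ref{par:b} Let $\pi\colon P_J\to L_J$ be the projection. By \ref{par:a} the group $\pi(\Hbar)$ lies in no proper parabolic subgroup of $L_J$. By the Borel-Tits theorem \cite[Section~30.3]{Hum75}, a closed subgroup of $L_J$ with non-trivial unipotent radical does lie in one. So $\pi(\Hbar)$ is reductive and $R_u(\Hbar)=\Hbar\cap R_u(P_J)$. By Theorem~\ref{thm:levi} some $u\in R_u(P_J)$ conjugates a Levi group of $\Hbar$ into $L_J$, and then $\pi(\Hbar)\leq u^{-1}\Hbar u$. We find a $u$ with this last property by elimination and replace $c$ by $cu$. This preserves \ref{par:a} and $\pi(\Hbar)$, and now $\Hbar\cap L_J=\pi(\Hbar)$.

\ref{par:c} By Lemma~\ref{lem:torsor} the zero set of $\Qbar$ is $\fmspec\,\Hbar(\Omega)$. Its component $\fmspec\,\Hbar^\circ$ is a torsor defined over $\Falg$ \cite[Theorem~1.28]{vdPS03}. A torsor under a connected linear group over a $C_1$-field of characteristic zero has a rational point \cite[III.2]{Ser97}. So $\Qbar$ has a zero $B$ with $[F(B):F]\leq e$, where $e=[H:H^\circ]=[\Falg:F]$. We find such a zero by enumerating $\GL_n(\Fbar)$. The Picard-Vessiot ring contains the Galois extension $\Falg$ \cite[Corollary~1.38]{vdPS03}, and evaluation at $B$ embeds it into $F(B)$. So $F(B)=\Falg$. For $g=B^{-1}$ we have $g\fmspec\in\Hbar(\Omega)$, and the logarithmic derivative of this matrix is $g.A$.
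\end{proof}

\section{Specializing the Generic Fundamental Matrix}\label{sec:specialization}

We recall the normal form and its generic fundamental matrix from \cite{RS22} (cf.\ also \cite[Section~3]{RS25}). Let $\mathfrak{b}^-$ and $\mathfrak{u}^-$ be the Lie algebras of $B^-$ and $U^-$, let $X_\alpha$ be root vectors, and let $A_0^+=\sum_iX_{\alpha_i}$. There are positive roots $\gamma_1,\dots,\gamma_l$ with
\begin{equation}\label{eq:complement}
\mathfrak{b}^- \,=\, [A_0^+,\mathfrak{u}^-]\oplus\mathfrak{s}, \qquad \mathfrak{s} \,=\, \textstyle\bigoplus_{i=1}^l CX_{-\gamma_i},
\end{equation}
and the normal form matrix is $A_G(\bss)=A_0^++\sum_is_iX_{-\gamma_i}$. For differential indeterminates $\bvv=(v_1,\dots,v_l)$ the generic construction consists of a linear isomorphism $h\colon C^l\to\Lie(T)$, a tuple $\bss(\bvv)\in C\{\bvv\}^l$ and a matrix $u(\bvv)\in U^-(C\{\bvv\})$ with
\begin{equation}\label{eq:generic}
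u(\bvv).\bigl(A_0^++h(\bvv)\bigr) \,=\, A_G(\bss(\bvv)).
\end{equation}
Let $n(w)$ represent the Weyl group element $w$, and let $\overline{w}$ be the longest element. The generic fundamental matrix is $\fm=u(\bvv)\,n(\overline{w})\,\fml$. Here $\fml$ is a generic point of $B^-$ over $F\langle\bvv\rangle$, and $n(\overline{w})\fml$ has logarithmic derivative $A_0^++h(\bvv)$.

The proof below uses two standard arguments from the theory of opers (cf.\ \cite{DS85,Fre07}).

\begin{proposition}\label{prop:specialization}
Let $\bsq\in F^l$ and let $\fmspec\in G(E)$ be a fundamental matrix for $A=A_G(\bsq)$. There is a differential $F$-homomorphism
\[
F\{\bvv\}[\fml,\det(\fml)^{-1}]\to E \qquad\text{with}\qquad \bss(\bvv)\mapsto\bsq, \quad \fm\mapsto\fmspec .
\]
\end{proposition}

\begin{proof}
Take a Bruhat decomposition $\fmspec=\overline{u}\,n(w)\,b$ with $\overline{u}\in U^-(E)$ and $b\in B^-(E)$. The matrix $\overline{u}^{-1}.A$ is the logarithmic derivative of $n(w)b$, so it lies in $\Ad(n(w))\,\mathfrak{b}^-(E)$. It also lies in $A_0^++\mathfrak{b}^-(E)$, since gauge transformations by $U^-(E)$ preserve this set. Hence $w^{-1}$ makes every simple root negative, and $w=\overline{w}$. Intersecting the two sets gives $\overline{u}^{-1}.A=A_0^++h(\bvq)$ for some $\bvq\in E^l$.

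Write $\overline{u}\,u(\bvq)^{-1}=\exp(x)$ with $x\in\mathfrak{u}^-(E)$. By \eqref{eq:generic} this matrix transforms $A_G(\bss(\bvq))$ into $A_G(\bsq)$. Grade $\Lie(G)$ by height, and suppose that $x\neq0$ has top component $x_j$, of height $-j$. Then the component of height $1-j$ of $A_G(\bsq)-A_G(\bss(\bvq))\in\mathfrak{s}(E)$ is $[x_j,A_0^+]$. Since $\mathfrak{s}$ is graded, \eqref{eq:complement} forces $[x_j,A_0^+]=0$. But counting dimensions in \eqref{eq:complement} shows that $\ad(A_0^+)$ is injective on $\mathfrak{u}^-$. So $x=0$, that is, $\overline{u}=u(\bvq)$ and $\bsq=\bss(\bvq)$.

As $\fml$ is a generic point of $B^-$, the assignments $\bvv\mapsto\bvq$ and $\fml\mapsto b$ define a ring homomorphism. It commutes with the derivations, because $n(\overline{w})b$ has logarithmic derivative $A_0^++h(\bvq)$.
\end{proof}

\section*{Notation}
\begin{center}
\begin{tabular}{lll}
$Y$, $E$, $\Omega$ & power series fundamental matrix, $F(Y)$, Puiseux series & Section~\ref{sec:tools}\\
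$Q$, $H$ & ideal of relations of $Y$ and its stabilizer & Section~\ref{sec:tools}\\
$\tau(a_1,\dots,a_k)$ & transcendence degree for the equations $y_i'=a_iy_i$ & Section~\ref{sec:tools}\\
$\kappa$, $d_0$ & Jordan bound for $\GL_{n^2}$, and $2\kappa$ & Section~\ref{sec:tools}\\
$\Pol_d$ & polynomials of degree at most $d$ in $X$ and $X^{-1}$ & Section~\ref{sec:relations}\\
$Q_d$, $H_d$ & relations of degree at most $d$ and their stabilizer & Section~\ref{sec:relations}\\
$\Hhat$, $K$ & $H_{d_0}$ and its identity component & Section~\ref{sec:dimension}\\
$\chi_i$, $\tr_i$ & determinant and trace on a composition factor & Section~\ref{sec:dimension}\\
$\fmspec$, $\Qbar$, $\Hbar$ & $Yc$, its ideal of relations and its Galois group & Section~\ref{sec:parabolic}
\end{tabular}
\end{center}

\end{document}
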